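\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title{A finite criterion for the Erd\H{o}s--Gy\'arf\'as conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Gy\'arf\'as conjectured that every graph with minimum degree at least 3 has a cycle whose length is a power of 2. Liu and Montgomery proved this with 3 replaced by a large constant. We show that any failure at degree 3 is already visible on a bounded number of vertices. Suppose an $n$-vertex graph has no such cycle and at most $\eps n$ vertices of degree less than 3. Then, up to one added vertex, it contains a graph $F$ with $3\le |F|\le \eps^{-O(1)}$ which has no such cycle and at most $2+20\eps|F|$ vertices of degree less than 3. Nothing is assumed about girth, connectivity or maximum degree.

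Consequently, the conjecture follows from any one of an explicit family of statements, each concerning finitely many graphs, and its natural robust form holds if and only if one of these statements does. We do not verify any of them. Unconditionally, we deduce that every counterexample has linearly many edge-disjoint cycles of bounded length. This strengthens Ma's recent theorem that the conjecture holds for graphs of large girth.
\end{abstract}

\section{Introduction}

How small a minimum degree forces a cycle whose length is a power of 2? Odd cycles show that 2 is too small. Erd\H{o}s and Gy\'arf\'as (see~\cite{Erd}) conjectured in 1995 that 3 is enough. A counterexample, if there is one, could be found by a finite search. Could a finite search instead prove the conjecture?

In this paper we show that it could, provided that the conjecture remains true when a small proportion of the vertices may have smaller degree. We state our main theorem in Section~\ref{sec:main}, the resulting finite criterion in Section~\ref{sec:finite}, and an application to short cycles in Section~\ref{sec:short}.

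\subsection{Degree conditions and powers of 2}\label{sec:main}

Call a graph \emph{power-free} if none of its cycle lengths is a power of 2. In 2008, Sudakov and Verstra\"ete~\cite{SV} bounded the average degree of an $n$-vertex power-free graph by $e^{O(\log^* n)}$. Liu and Montgomery~\cite{LM} obtained an absolute bound in their solution of Erd\H{o}s and Hajnal's odd cycle problem. Liu, Yu and Zeng~\cite{LYZ} have since determined all the sets of cycle lengths whose exclusion bounds the average degree. These results need a large degree.

At degree 3, the conjecture is known for special classes, such as 3-connected cubic planar graphs~\cite{HK}, and for small graphs (see~\cite{DD,Gar}). Most relevant here is the recent theorem of Ma~\cite{Ma} that it holds for graphs of sufficiently large girth.

Our main result applies to all graphs. Call a vertex \emph{low} if its degree is at most 2, and let $b(G)$ be the number of low vertices of $G$. The conjecture says that $b(G)>0$ for each non-empty power-free graph $G$. We say $F$ is an \emph{apex subgraph} of $G$ if, after deleting at most one vertex, $F$ is isomorphic to a subgraph of $G$. Let
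\[
N(\eps)=(10^5/\eps)^{10^4}.
\]

\begin{theorem}\label{thm:main}
Let $0<\eps\le 1/20$, and let $G$ be a non-empty power-free graph with $b(G)\le\eps|G|$. Then $G$ has a power-free apex subgraph $F$ with
\[
3\le |F|\le N(\eps)\qquad\text{and}\qquad b(F)\le 2+20\eps|F|.
\]
\end{theorem}

\subsection{A finite criterion}\label{sec:finite}

For each $0<\eps\le 1/20$, consider the following statement about finitely many graphs.
\begin{quote}
$\mathbf{S}(\eps)$: Every power-free graph $F$ with $3\le|F|\le N(\eps)$ has $b(F)>2+20\eps|F|$.
\end{quote}

\begin{cor}\label{cor:finite}
If $\mathbf{S}(\eps)$ holds for some $0<\eps\le 1/20$, then the Erd\H{o}s--Gy\'arf\'as conjecture is true, and indeed $b(G)>\eps|G|$ for every non-empty power-free graph $G$.

Conversely, if $c>0$ and $b(G)\ge c|G|$ for every power-free graph $G$, then $\mathbf{S}(\eps)$ holds for every $\eps<c/60$.
\end{cor}

Thus, if a positive proportion of the vertices of every power-free graph are low, then a terminating computation proves the conjecture. We stress that this falls short of resolving it. The number $N(\eps)$, which we have not optimised, is far beyond computation, and we have not verified $\mathbf{S}(\eps)$ for any $\eps$. It is also conceivable that the conjecture is true while every $\mathbf{S}(\eps)$ is false. Allowing a single low vertex is known to give an equivalent conjecture~\cite{DD}. A 15-vertex power-free graph with three low vertices, used by Exoo~\cite{Exoo}, shows that $\mathbf{S}(\eps)$ requires $\eps<1/300$.

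\subsection{Short cycles}\label{sec:short}

Ma~\cite{Ma} showed moreover that an $n$-vertex counterexample must have $\Omega(n/\log\log n)$ edge-disjoint cycles of bounded length. The inequality in $\mathbf{S}(1/600)$ is easy to check for a forest with one added vertex. Theorem~\ref{thm:main} therefore recovers the conjecture for graphs of large girth, and gives a linear bound here.

\begin{cor}\label{cor:short}
There is an absolute constant $L$ such that every $n$-vertex power-free graph with minimum degree at least 3 has at least $n/L$ edge-disjoint cycles of length at most $L$.
\end{cor}

\section{Structure and proof sketches}

Section~\ref{sec:not} contains our notation. In Section~\ref{sec:minimal} we reduce Theorem~\ref{thm:main} to a statement about a minimal graph, and in Section~\ref{sec:cors} we derive the two corollaries. The remaining argument is sketched in Section~\ref{sec:sketch}.

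\subsection{Notation}\label{sec:not}

Graphs are finite and simple, and logarithms are natural. We write $|J|$ for the order of a graph $J$, and $\ell(P)$ for the length of a path or cycle $P$. For $X\subseteq V(J)$, the set of vertices outside $X$ with a neighbour in $X$ is $N_J(X)$. A graph $J$ is an \emph{$\alpha$-expander} if $|N_J(X)|\ge\alpha|X|$ whenever $|X|\le|J|/2$. A path \emph{from $A$ to $B$} has its first vertex in $A$ and its last in $B$, and may be a single vertex. The graph $F+xy$ is $F$ with the edge $xy$ added if it is absent.

\subsection{A minimal apex subgraph}\label{sec:minimal}

Fix $\eps$ and $G$ as in Theorem~\ref{thm:main}. Let $\delta=10^{-4}$ and, for $x>0$, let
\[
g(x)=\min\{1,(\eps x)^{-\delta}\}\qquad\text{and}\qquad f(x)=\eps x\,(1+19g(x)).
\]
Then $f$ is increasing, $f(x)/x$ is non-increasing, and $\eps x\le f(x)\le 20\eps x\le x$.

Among the power-free apex subgraphs $H$ of $G$ with $|H|\ge3$ and $b(H)\le 2+f(|H|)$, choose one of minimum order $n$. This is possible because $G$ is such a graph. Fix a vertex $h_0$ for which $H-h_0$ is isomorphic to a subgraph of $G$. By minimality,
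\begin{equation}\label{eq:min}
b(F)>2+f(|F|)\quad\text{for every power-free apex subgraph $F$ of $G$ with }3\le|F|<n.
\end{equation}
If $n\le N(\eps)$, then Theorem~\ref{thm:main} holds with $F=H$. In Sections~\ref{sec:exp}--\ref{sec:final} we therefore assume that $n>N(\eps)$, that is, $\eps n^\delta>10^5$. Setting $m=\lceil n^{2\delta}\rceil$, we then have
\[
m\ge10^{10},\qquad m\ge10\log n\qquad\text{and}\qquad n\ge m^{4000}.
\]
These inequalities will be used without comment. We will prove the following.

\begin{theorem}\label{thm:interval}
If $n>N(\eps)$, then $H$ has a cycle of length $2\ell$ for every integer $\ell\in[m^{102},2m^{102}]$.
\end{theorem}

One such $\ell$ is a power of 2, while $H$ is power-free. Hence Theorem~\ref{thm:interval} implies Theorem~\ref{thm:main}.

\subsection{Deriving the corollaries}\label{sec:cors}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The first part is immediate from Theorem~\ref{thm:main}. For the second, let $F$ be power-free with $|F|\ge3$. If $b(F)\ge3$, then $b(F)-2\ge b(F)/3\ge c|F|/3>20\eps|F|$, as required.

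Suppose that $b(F)\le2$. Then $F$ has a vertex of degree at least 3, so $|F|\ge4$. Deleting a vertex of degree at most 1 thus preserves both $|F|\ge3$ and $b(F)\le2$, so we may assume that $F$ has minimum degree at least 2. Choose distinct vertices $x,y$ which include all the low vertices. Take many copies of $F$ in a row, and identify $y$ in each copy with $x$ in the next. This gives arbitrarily large power-free graphs with at most two low vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:short}]
Let $\eps=1/600$ and $N=N(\eps)$. Take a maximal family of edge-disjoint cycles of length at most $N$, and suppose that it has fewer than $\eps n/N$ members. Deleting their edges leaves a graph with at most $\eps n$ low vertices and no cycle of length at most $N$. Theorem~\ref{thm:main} gives a power-free graph $F$, with $|F|\ge3$ and $b:=b(F)\le2+|F|/30$, and a vertex $v$ such that $T=F-v$ is a forest. As $F$ has no 4-cycle, $v$ is not adjacent to three consecutive vertices of any path in $T$.

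The forest $T$ has at least two vertices of degree at most 1, and all such vertices are low in $F$. If $b=2$, then $v$ has degree at least 3 and $T$ is a path whose internal vertices are all adjacent to $v$. This gives three consecutive neighbours of $v$. Hence $b\ge3$.

At most $b$ vertices have degree at least 3 in $T$, so the vertices of degree 2 in $T$ form at most $2b$ paths. Removing the low vertices of $F$ from these leaves at most $3b$ paths, each with at most two vertices. Thus $|F|\le1+b+b+6b\le9b$. It follows that $b-2\ge b/3\ge|F|/27$, a contradiction. We can therefore take $L=N/\eps$.
\end{proof}

\subsection{Proof sketch for Theorem~\ref{thm:interval}}\label{sec:sketch}

The minimality of $H$ makes it an expander, in the spirit of Koml\'os and Szemer\'edi~\cite{KS}. Ma~\cite{Ma} similarly obtained expansion by minimising a graph subject to a bound on its degree deficit. We then follow the strategy of Liu and Montgomery~\cite{LM}. We string together many \emph{adjusters}, which for us are pairs of paths with the same ends and different lengths, until we have a cycle of nearly the right length. The adjusters then correct the error.

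The difficulty is to find each new adjuster outside the set $W$ of vertices already used or reserved. Though $W$ is small, it may have neighbours almost everywhere. A priori, $H-W$ might be an expander with every edge subdivided twice, in which all cycle lengths are divisible by 3. Its useful short cycles might also lie behind small separators, where no long cycle can reach them. Ma marks the neighbours of $W$ and uses the girth to keep the marked vertices far apart. Without a girth condition, we use the following three steps.

Firstly, \emph{$W$ can be treated as a single vertex}. Two internally disjoint paths of length $2^k$ with the same ends form a cycle of length $2^{k+1}$. So, away from a few exceptional vertices, identifying all of $W$ creates no short cycle whose length is a power of 2 (Lemma~\ref{lem:identify}). This lets us apply~\eqref{eq:min} to small pieces of $H-W$, and is the reason for using apex subgraphs.

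Secondly, we study the pieces of $H-W$ cut off by at most two vertices. If such a piece has no low or exceptional vertex, then it either contains an adjuster or is a very short path (Sections~\ref{sec:rooted} and~\ref{sec:pockets}).

Thirdly, if all these pieces are paths, then we find a short cycle with a chord which no two vertices cut off from the bulk of the graph. This yields an adjuster (Section~\ref{sec:adj}).

We do not control the difference between the two lengths in an adjuster. However, we can make it non-zero modulo 4, or modulo any chosen odd prime, and in Section~\ref{sec:final} we see that this suffices.

\section{Preliminary expansion results}\label{sec:exp}

\subsection{Expansion from minimality}

\begin{lemma}\label{lem:expander}
The graph $H$ is a $(32/m)$-expander.
\end{lemma}

\begin{proof}
Let $X\subseteq V(H)$ have size $x$, where $1\le x\le n/2$, and let $z=|N_H(X)|$. We may assume that $z<x/2$. If $x\le2$, then $z=0$ and every vertex of $X$ is low. As $f(n)-f(n-x)\le xf(n)/n\le x$, we get $b(H-X)=b(H)-x\le2+f(n-x)$, contradicting~\eqref{eq:min}.

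Thus $x\ge3$, and~\eqref{eq:min} applies to both $H_1=H[X\cup N_H(X)]$ and $H_2=H-X$. Each vertex outside $N_H(X)$ lies in exactly one of these graphs and keeps its degree there. Hence $b(H_1)+b(H_2)\le b(H)+2z$, and so
\[
2z>f(x)+f(n-x)-f(n)\ge19\eps x\,(g(n/2)-g(n))=19\eps x\,(2^\delta-1)(\eps n)^{-\delta}\ge13\delta\eps n^{-\delta}x.
\]
As $\eps n^{-\delta}\ge10^5/m$, this gives $z\ge32x/m$.
\end{proof}

\subsection{Short connections}

The next two lemmas show that if one or two disjoint connections exist in an expander, then they can be made short.

\begin{lemma}\label{lem:comp}
Let $J\subseteq H$ be a $(1/m)$-expander with $|J|\ge n/2$, and let $W\subseteq V(J)$ with $|W|\le\sqrt n$. Then one component of $J-W$ contains all but at most $m|W|$ vertices of $J-W$, and every component has diameter at most $4m(|W|+m)$.
\end{lemma}

We call this large component the \emph{main component} of $J-W$.

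\begin{proof}
By expansion, a union of components of $J-W$ with at most $|J|/2$ vertices has at most $m|W|$ vertices. Take the components of order at most $|J|/2$ one at a time. As $2m|W|\le|J|/2$, their union never has more than $m|W|$ vertices. The remaining vertices form a single component.

In this component, the ball around any vertex has at least $2m|W|$ vertices once its radius is $2m|W|$. From then on, it grows by a factor of at least $1+1/(2m)$ at each step until it has more than $|J|/2$ vertices, which takes at most $3m\log n$ steps. Any two such balls meet, so the diameter is at most $4m|W|+6m\log n\le 4m(|W|+m)$. The other components have at most $m|W|$ vertices.
\end{proof}

\begin{lemma}\label{lem:two}
Let $J\subseteq H$ be a $(1/m)$-expander with $|J|\ge n/2$. Let $m\le k\le m^6$, and let $W,A,B_1,B_2\subseteq V(J)$ with $|W|\le k$. Suppose that, for each $z\in V(J)$ and $i\in\{1,2\}$, there is a path from $A$ to $B_i$ in $J-(W\cup\{z\})$.

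Then $J-W$ has vertex-disjoint paths from $A$ to $B_1$ and from $A$ to $B_2$ with at most $m^3k^2$ vertices in total.
\end{lemma}

\begin{proof}
For each $i$, take a shortest path $Q_i$ from $A$ to $B_i$ in $J-W$. For each $z\in V(Q_i)$, take also a shortest such path avoiding $z$. By Lemma~\ref{lem:comp}, each of these paths has at most $10mk$ vertices, so their union $K$ has at most $m^3k^2$ vertices. For every vertex $z$ and each $i$, the graph $K$ has a path from $A$ to $B_i$ avoiding $z$.

Add new vertices $s_1,s_2$ to $K$, joining $s_i$ to $B_i\cap V(K)$. No single vertex separates $A\cap V(K)$ from $\{s_1,s_2\}$. Menger's theorem gives two disjoint paths between these sets, and we delete $s_1$ and $s_2$ from them.
\end{proof}

\subsection{Restoring expansion and reserving trees}

\begin{lemma}\label{lem:clean}
Let $2/m\le\alpha\le1$, let $J\subseteq H$ be an $\alpha$-expander with $|J|\ge n/2$, and let $W\subseteq V(J)$ with $|W|\le\sqrt n$. Then $J-W$ has an induced $(\alpha/2)$-expander $J'$ with $|J|-|J'|\le2m|W|$ and $|N_J(W)\cap V(J')|\ge|W|/m$.
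\end{lemma}

\begin{proof}
Take a largest set $X\subseteq V(J)\setminus W$, possibly empty, with $|X|\le|J|/2$ and $|N_{J-W}(X)|\le\alpha|X|/2$. By expansion, $|X|\le2|W|/\alpha\le m|W|$. Let $J'=J-W-X$.

Suppose that $Y\subseteq V(J')$ has $|Y|\le|J'|/2$ and $|N_{J'}(Y)|<\alpha|Y|/2$. Then $|N_{J-W}(X\cup Y)|\le\alpha|X\cup Y|/2$. By the choice of $X$ we have $|X\cup Y|>|J|/2$, so $|Y|\ge n/5$. But then $|N_{J'}(Y)|\ge\alpha|Y|-2m|W|\ge\alpha|Y|/2$, a contradiction.

Finally, $W\cup X$ has at least $\alpha(|W|+|X|)$ neighbours in $J'$, and at most $\alpha|X|/2$ of them are neighbours of $X$.
\end{proof}

By Lemma~\ref{lem:comp}, a $(1/m)$-expander in $H$ with at least $n/2$ vertices has diameter at most $4m^2$. Stopping a breadth-first search in it therefore gives a tree of diameter at most $m^3$, with any prescribed root and any prescribed order up to $n/2$.

\begin{lemma}\label{lem:trees}
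Let $4/m\le\alpha\le1$, let $J\subseteq H$ be an $\alpha$-expander with $|J|\ge3n/4$, let $v\in V(J)$, and let $D\le m^{200}$ be a positive integer. Then $J$ contains disjoint trees $T_1,T_2$ of diameter at most $m^3$, with $v\in V(T_1)$ and $|T_2|=D$, and an induced $(\alpha/4)$-expander $J'$ disjoint from both, such that $|J|-|J'|\le m^5D$ and each tree has at least $D/m$ neighbours in $J'$.
\end{lemma}

\begin{proof}
Take a breadth-first tree $T_1$ with root $v$ and $m^3D$ vertices. Apply Lemma~\ref{lem:clean} to $J$ and $V(T_1)$ to get $J_1$, in which $T_1$ has at least $m^2D$ neighbours. Take a breadth-first tree $T_2\subseteq J_1$ with $D$ vertices, and apply Lemma~\ref{lem:clean} to $J_1$ and $V(T_2)$ to get $J'$. The two applications remove at most $2m^4D$ and $2mD$ vertices respectively. In particular, $T_1$ keeps at least $m^2D-2mD\ge D/m$ neighbours.
\end{proof}

\section{Finding adjusters robustly}

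In this section we prove the following key lemma.

\begin{lemma}\label{lem:adj}
Let $J$ be an induced $(1/m)$-expander in $H$ with $|J|\ge n-m^{200}$. Let $q$ be 4 or an odd prime, and let $B_1,B_2\subseteq V(J)$ each have at least $m^8$ vertices. Then, for some $a_1\in B_1$ and $a_2\in B_2$, the graph $J$ has two $a_1,a_2$-paths of length at most $m^{16}$ whose lengths are incongruent modulo $q$.
\end{lemma}

Fix $J$, $q$, $B_1$ and $B_2$ for the rest of the section.

\subsection{Identifying a set to one vertex}

For disjoint sets $Y,W\subseteq V(H)$, form $H[Y;W]$ from $H[Y]$ by adding one new vertex, joined to those vertices of $Y$ which have a neighbour in $W$. If $h_0\notin Y$, then $H[Y;W]$ is an apex subgraph of $G$.

\begin{lemma}\label{lem:identify}
For each $W\subseteq V(H)$ there is a set $W'\supseteq W$, with $|W'|\le|W|+4m|W|^2$, such that the following holds. If $Y\subseteq V(H)\setminus W'$ and $|Y|\le3m$, then each vertex of $Y$ has at most one neighbour in $W$, and $H[Y;W]$ is power-free.
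\end{lemma}

\begin{proof}
Call a path \emph{bad} if its ends are in $W$, its interior avoids $W$, and its length is $2^k\le3m+1$ for some $k\ge1$. For each pair of ends and each length, choose one bad path if there is one. Form $W'$ by adding the interiors of the chosen paths to $W$. This adds at most $\binom{|W|}{2}\cdot2(3m+1)\le4m|W|^2$ vertices.

Two bad paths with the same ends and length $2^k$ share an internal vertex, as otherwise they form a cycle of length $2^{k+1}$. Thus no bad path has its interior in $Y$. Taking $k=1$ gives the first assertion. A cycle in $H[Y;W]$ has length at most $3m+1$, and corresponds either to a cycle of the same length in $H$, or to a path of the same length with its ends in $W$ and its interior in $Y$. In either case its length is not a power of 2.
\end{proof}

\subsection{Paths between two roots}\label{sec:rooted}

Bondy and Vince~\cite{BV} and Fan~\cite{Fan} used degree conditions to find cycles and paths whose lengths differ by one or two. We need a weaker conclusion while allowing two internal vertices of degree 2. The proof uses the theorem of Lempel, Even and Cederbaum~\cite{LEC} that, if $F+xy$ is 2-connected, then $V(F)$ can be ordered from $x$ to $y$ so that every other vertex has both an earlier and a later neighbour in $F$. The converse is immediate when $|F|\ge3$. The reversal of a thread below follows the idea of reversing an edge in a bipolar orientation (see~\cite{FOR}).

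\begin{lemma}\label{lem:rooted}
Let $F\subseteq H-h_0$ have distinct vertices $x,y$ such that $F+xy$ is 2-connected and at most two vertices outside $\{x,y\}$ have degree 2 in $F$. If $F$ is not an $x,y$-path, then it has two $x,y$-paths whose lengths are incongruent modulo $q$.
\end{lemma}

\begin{proof}
Take a counterexample $(F,x,y)$ with the fewest edges. The blocks of $F$ form a chain from $x$ to $y$, and one of them contains a cycle. That block, rooted where the chain enters and leaves it, is again a counterexample. Thus $F$ is 2-connected. If $xy\in E(F)$, then by minimality $F-xy$ is an $x,y$-path. Its length is 2 or 3, which is not congruent to 1 modulo $q$. Hence $xy\notin E(F)$, and so $|F|\ge4$.

\medskip\noindent\textbf{Case I: $q=4$.} The graph $F+xy$ is an apex subgraph of $G$ with at most two low vertices. By~\eqref{eq:min} it is not power-free, so $F$ has an $x,y$-path of odd length. All $x,y$-paths are therefore odd, and $x$ and $y$ have no common neighbour. Identifying $x$ and $y$ then gives another apex subgraph of $G$ with at most two low vertices. By~\eqref{eq:min}, this has a cycle whose length is a power of 2. It is not a cycle of $F$, so it comes from an even $x,y$-path, a contradiction.

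\medskip\noindent\textbf{Case II: $q$ is odd.} Order $V(F)$ as above, and call a path \emph{increasing} if it follows this order. Any increasing path extends to an increasing $x,y$-path. Hence increasing paths with the same ends have congruent lengths.

The \emph{branch vertices} are $x$, $y$ and the vertices of degree at least 3. A \emph{thread} is a path between two branch vertices with no branch vertex in its interior. Threads are increasing and have length at most 3. No two threads have the same ends. Indeed, their lengths would sum to at most 4, and could not both be 1 or both be 2, so they would be incongruent.

Call a vertex \emph{forking} if it has at least two later neighbours, and \emph{merging} if it has at least two earlier neighbours. Every branch vertex is forking or merging, $x$ is forking, and $y$ is merging. Any non-trivial increasing path from a forking vertex to a merging vertex contains a thread from a forking vertex to a merging vertex: start at the last forking vertex before the end of the path. Among all such threads in $F$, choose $T$, from $u$ to $v$ say, with its ends as close as possible in the order. Then $T$ is the only increasing $u,v$-path, since any other would consist of at least two threads and so contain a better choice.

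Take an increasing $x,v$-path $P$ whose last edge is not in $T$, and an increasing $u,y$-path $Q$ whose first edge is not in $T$. Both avoid the interior of $T$. They are disjoint, as a common vertex would give a second increasing $u,v$-path. Take also an increasing $x,u$-path $P'$ and an increasing $v,y$-path $Q'$. Then $P\cup T\cup Q$, $P'\cup T\cup Q'$, $P\cup Q'$ and $P'\cup Q$ are all $x,y$-paths. The total length of the first two exceeds that of the last two by $2\ell(T)$. Thus $q$ divides $2\ell(T)$, which forces $\ell(T)=3$.

Delete the two internal vertices of $T$ to get $F'$. As $u$ is forking and $v$ is merging, our order still shows that $F'+xy$ is 2-connected. Outside $\{x,y\}$, only $u$ and $v$ can have degree 2 in $F'$. Finally, $F'$ is not an $x,y$-path, as it has no increasing $u,v$-path. So $F'$ is a smaller counterexample, a contradiction.
\end{proof}

\subsection{Pockets}\label{sec:pockets}

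Let $W_0=V(H)\setminus V(J)$. For $i=0,1,2$ in turn, apply Lemma~\ref{lem:identify} to $W_i$, and let $W_{i+1}=W_i'\cup\{h_0\}$. Then $|W_1|\le m^{402}$, $|W_2|\le m^{806}$ and $|W_3|\le m^{1614}$. Call a vertex of $J$ \emph{marked} if it has a neighbour in $W_0$.

A \emph{pocket} is a non-empty set $X\subseteq V(J)$ such that $J[X]$ is connected, $|X|\le|J|/2$ and $|N_J(X)|\le2$. Its \emph{terminals} are the vertices of $N_J(X)$. By expansion, every pocket has at most $2m$ vertices. A pocket is \emph{clean} if it contains no vertex of $W_3$ and no low vertex of $H$, and is \emph{dirty} otherwise. A vertex of $J$ in no pocket is a \emph{frame vertex}. Note that a frame vertex has degree at least 3 in $J$, and lies in the main component of $J-S$ for every set $S$ of at most two other vertices.

Suppose that two pockets intersect or are joined by an edge, and that neither contains the other. Then each contains a terminal of the other, so their union is a pocket. It follows that the maximal pockets are pairwise disjoint, and that their terminals are frame vertices.

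\begin{claim}\label{cl:pocket}
Let $X$ be a pocket disjoint from $W_3$ which contains exactly $j$ low vertices of $H$.
\begin{enumerate}
\item[\rm(i)] If $j=0$, then $X$ has exactly two terminals, and neither is in $W_1$. At most two vertices of $X$ have degree at most 2 in $J$, and all such vertices are marked.
\item[\rm(ii)] If $j\ge1$, then $j\ge\eps\,(1+g(|X|))\,(|X|+4)$.
\end{enumerate}
\end{claim}

\begin{proof}
As $X$ has at most two terminals, there is a least $i\in\{0,1,2\}$ such that no terminal is in $W_{i+1}\setminus W_i$. Let $Y=(X\cup N_J(X))\setminus W_i$, which is disjoint from $W_{i+1}$. By Lemma~\ref{lem:identify}, $F=H[Y;W_i]$ is a power-free apex subgraph of $G$. Each vertex of $X$ has all its neighbours in $Y\cup W_i$, and at most one in $W_i$. It therefore has the same degree in $F$ as in $H$. Besides $X$, the graph $F$ contains only the new vertex and at most two terminals.

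Suppose that $j=0$. Then $|F|\ge4$, so $b(F)\ge3$ by~\eqref{eq:min}. Thus $Y$ contains two terminals, and the new vertex is low. These terminals are outside $W_{i+1}$, and hence outside $W_1$, so $i=0$. As the new vertex is low, at most two vertices of $X$ are marked. Unmarked vertices have the same degree in $J$ as in $H$, and (i) follows.

Suppose that $j\ge1$, and let $x=|X|$. If $|F|\ge3$, then~\eqref{eq:min} gives $j+3>2+f(x)$. Otherwise $x=1$ and $f(x)\le1$. In both cases $j+1>f(x)$. If $\eps x\le1$, then $g(x)=1$ and $j\ge f(x)/2=10\eps x\ge2\eps(x+4)$. If $\eps x>1$, then $\eps xg(x)\ge1$, and so $j>\eps x(1+g(x))+17$. This proves (ii).
\end{proof}

\begin{claim}\label{cl:dirty}
The sum of $|X|+4$ over the dirty maximal pockets $X$ is less than $|J|$.
\end{claim}

\begin{proof}
The maximal pockets meeting $W_3$ contribute at most $(2m+4)|W_3|\le m^{1616}$. Let $\theta=(2m)^{-\delta}$, so that $g(|X|)\ge\theta$ for every pocket $X$. We have $\theta/g(n)=(\eps n/2m)^\delta\ge n^{\delta/2}\ge42$. By Claim~\ref{cl:pocket}(ii), and as $\eps ng(n)\ge1$, the other dirty maximal pockets contribute at most
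\[
\frac{2+f(n)}{\eps(1+\theta)}\le\frac{n(1+21g(n))}{1+\theta}\le\frac{n(1+\theta/2)}{1+\theta}\le n-\frac{\theta n}{4}\le n-\frac{n}{8m}.
\]
The claim follows as $|J|\ge n-m^{200}$ and $n\ge m^{4000}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:adj}}\label{sec:adj}

For a clean pocket $X$ with terminals $x$ and $y$, let $F_X$ be $J[X\cup\{x,y\}]$ without the edge $xy$. Then $F_X+xy$ is 2-connected. Indeed, a cut vertex would cut off a clean pocket inside $X$ with only one terminal, contradicting Claim~\ref{cl:pocket}(i). By the same claim, $h_0\notin V(F_X)$, and at most two vertices of $X$ have degree 2 in $F_X$.

\medskip\noindent\textbf{Case I: for some clean maximal pocket $X$, the graph $F_X$ is not a path between its terminals $x$ and $y$.} Lemma~\ref{lem:rooted} gives two $x,y$-paths in $F_X$ with incongruent lengths.

Let $z\in V(J)$ and $i\in\{1,2\}$, and assume by symmetry that $z\ne x$. As $x$ is a frame vertex, it lies in the main component of $J-\{y,z\}$. This component contains a vertex of $B_i\setminus X$. A path from $x$ to this vertex in $J-\{y,z\}$ avoids $X$, since it could not leave $X$ after entering it. We can therefore apply Lemma~\ref{lem:two} with $W=X$, $A=\{x,y\}$ and $k=m^6$. Adding the two resulting paths to each of our $x,y$-paths gives the required paths.

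\medskip\noindent\textbf{Case II: for every clean maximal pocket $X$, the graph $F_X$ is a path between its terminals.} By Claim~\ref{cl:pocket}(i), each clean maximal pocket then consists of one or two marked vertices, and each of these is adjacent to a frame vertex.

\begin{claim}\label{cl:edge}
There are adjacent frame vertices $x,y$ such that no pocket has both as terminals.
\end{claim}

\begin{proof}
Suppose that a frame vertex $x$ has two neighbours $a,a'$ in clean maximal pockets. Then $a,x,a'\notin W_1$ by Claim~\ref{cl:pocket}(i), and $H[\{a,x,a'\};W_0]$ has a 4-cycle, contradicting Lemma~\ref{lem:identify}. So each frame vertex has at most one such neighbour. In particular, the number of vertices in clean maximal pockets is at most the number $t$ of frame vertices. Thus $|J|\le 2t+\sum|X|$, where the sum is over the dirty maximal pockets.

If every frame vertex were a terminal of a dirty maximal pocket, this would give $|J|\le\sum(|X|+4)$, contradicting Claim~\ref{cl:dirty}. Take a frame vertex $x$ which is not such a terminal. It is adjacent to at most one maximal pocket, and to at least two frame vertices. One of these frame vertices, $y$, is not a terminal of a maximal pocket adjacent to $x$. A pocket with terminals $x$ and $y$ would lie in a maximal pocket with the same terminals, so there is no such pocket.
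\end{proof}

\begin{claim}\label{cl:cycle}
There is a cycle $C\subseteq J$, with $\ell(C)\le m^5+2$ and $\ell(C)\not\equiv0\pmod q$, which meets the main component of $J-S$ for every set $S$ of at most two vertices.
\end{claim}

\begin{proof}
Take $x,y$ from Claim~\ref{cl:edge}. For each $z\in V(J)$, there is a path from $N_J(x)$ to $N_J(y)$ in $J-\{x,y,z\}$. Otherwise, deleting the edge $xy$ and the set $\{z\}\setminus\{x,y\}$ from $J$ would leave $x$ and $y$ in different components. The smaller of these would be a pocket containing a frame vertex.

Apply Lemma~\ref{lem:two} with $W=\{x,y\}$, $k=m$, $A=N_J(x)$, and both target sets equal to $N_J(y)$. This gives internally disjoint $x,y$-paths $P_1,P_2$, with non-empty interiors which have at most $m^5$ vertices in total. The lengths of the three cycles in $P_1\cup P_2+xy$ satisfy
\[
\ell(P_1+xy)+\ell(P_2+xy)-\ell(P_1\cup P_2)=2.
\]
As $q\nmid2$, one of these cycles, $C$, has length not divisible by $q$.

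Let $|S|\le2$. If $S\ne\{x,y\}$, then $x$ or $y$ lies in the main component of $J-S$. If $S=\{x,y\}$, then the interior of each $P_i$ lies in a component of $J-S$ adjacent to both $x$ and $y$. This component is not a pocket, so it is the main component.
\end{proof}

It remains to connect $C$ to $B_1$ and $B_2$. Let $M$ be the vertex set of the main component of $J-V(C)$. For $z\in V(J)$, let $M_z$ be that of $J-(V(C)\cup\{z\})$. By Lemma~\ref{lem:comp}, each $M_z$ omits fewer than $m^8$ vertices of $J$, and so meets both $B_1$ and $B_2$. Call $a\in M$ \emph{secure} if $a\in M_z$ for every $z\ne a$.

\begin{claim}\label{cl:secure}
At least $|M|/m^8$ vertices are secure.
\end{claim}

\begin{proof}
It suffices to find, for each $v\in M$, a secure vertex $z$ with $v\notin M_z$. Among the vertices $z\in M$ with $v\notin M_z$, of which $v$ is one, choose $z$ to minimise $|M_z|$.

Suppose that $z\notin M_{z'}$ for some $z'\ne z$. Then $z'\in M$. The set $M_{z'}$ is connected, avoids $z$ and meets $M_z$, so $M_{z'}\subseteq M_z$. The connected set $M_z\cup\{z\}$ must contain $z'$, as otherwise $z\in M_{z'}$. Thus $M_{z'}$ is a proper subset of $M_z$, contradicting the choice of $z$.
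\end{proof}

For every set $S$ of at most two vertices, the main component of $J-S$ omits at most $2m+2$ vertices. By Claims~\ref{cl:cycle} and~\ref{cl:secure}, it contains a vertex of $C$ and a secure vertex. Menger's theorem therefore gives three disjoint paths from $C$ to the set of secure vertices, each meeting $C$ only in its first vertex.

These first vertices divide $C$ into arcs of lengths $\ell_1,\ell_2,\ell_3$. Since
\[
\sum_{i=1}^3(\ell(C)-2\ell_i)=\ell(C)\not\equiv0\pmod q,
\]
two of the first vertices, $u$ and $v$, are such that the two $u,v$-paths in $C$ have incongruent lengths. For each $z\in V(J)$, one of the two disjoint paths starting at $u$ and $v$ avoids $z$. Its last vertex is secure, so lies in $M_z$, which meets $B_1$ and $B_2$. Hence Lemma~\ref{lem:two} applies with $W=V(C)\setminus\{u,v\}$, $A=\{u,v\}$ and $k=m^6$. Adding the two resulting paths to each $u,v$-path in $C$ gives the required paths, of length at most $m^{15}+m^5+2\le m^{16}$. This proves Lemma~\ref{lem:adj}. \qed

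\section{Proof of Theorem~\ref{thm:interval}}\label{sec:final}

Let $R=m^{17}$ and $D=m^{122}$, and fix an integer $\ell\in[R^6,2R^6]=[m^{102},2m^{102}]$.

\subsection{Chaining adjusters}

\begin{lemma}\label{lem:chain}
Let $J$ be an induced $(8/m)$-expander in $H$ with $|J|\ge n-m^{128}$. Let $A_1,A_2,U\subseteq V(J)$ with $|A_1|,|A_2|\ge D$ and $|U|\le2m^{120}$. Then there are $v_1\in A_1$, $v_2\in A_2$, an integer $\ell'\in[\ell,\ell+2R]$, and a subgraph $K\subseteq J-U$ with $|K|\le m^{120}$, such that $K$ has a $v_1,v_2$-path of length $\ell'+2j$ for every integer $j$ with $|j|\le3R$.
\end{lemma}

\begin{proof}
We build $K$ from at most $\ell$ \emph{segments} and a final path of length at most $R$. A segment is the union of two paths with the same ends and different lengths, both at most $R$. Consecutive pieces share an end, and the pieces are otherwise disjoint. Thus $|K|\le 2R\ell+R+1\le m^{120}$ throughout. While adding segments, we keep a tree $T\subseteq J-U$, with $D$ vertices and diameter at most $m^3$, which meets $K$ exactly in its current end $v$.

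To start, apply Lemma~\ref{lem:clean} to $J$ and $U$. Fewer than $D$ vertices are removed, so the resulting expander contains some $v_1\in A_1$. Let $K$ be the single vertex $v_1$, and let $T$ be a breadth-first tree of order $D$ rooted at $v_1$ in this expander.

\medskip\noindent\emph{Adding a segment.} Let $q$ be 4 or an odd prime. Apply Lemma~\ref{lem:clean} to $J$ and $U\cup V(K)$, giving a $(4/m)$-expander $J_1$. As $|J|-|J_1|\le6m^{121}<D$, the tree $T$ meets $J_1$. Let $P$ be a shortest path in $T$ from $v$ to $V(J_1)$, ending at $w$ say. Lemma~\ref{lem:trees}, applied to $J_1$, $w$ and $D$, gives trees $T_1,T_2$ and a $(1/m)$-expander $J_2$ with $|J_2|\ge n-m^{200}$.

Apply Lemma~\ref{lem:adj} in $J_2$, with $B_i$ the set of neighbours of $T_i$ in $J_2$. We get vertices $a_1,a_2$ and two $a_1,a_2$-paths. Let $t_i\in V(T_i)$ be adjacent to $a_i$. The new segment follows $P$, then $T_1$ from $w$ to $t_1$, then the edge $t_1a_1$, either of the two paths, and the edge $a_2t_2$. Its two lengths are at most $2m^3+2+m^{16}\le R$, and their difference is not divisible by $q$. The new end is $t_2$, and the new tree is $T_2$.

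\medskip\noindent\emph{Choosing the differences.} Call an integer in $[1,R]$ \emph{popular} if it is the difference of at least $12R^3$ of the segments so far. Suppose that the greatest common divisor of the popular integers, taken to be 0 if there are none, is neither 1 nor 2. Then it is divisible by some $q$ which is 4 or an odd prime, and we add a segment using this $q$. The new difference was not already popular. So, after at most $12R^4$ segments, the popular integers $d_1,\dots,d_s$ have greatest common divisor 1 or 2.

Choose integers $c_i$ with $\sum_ic_id_i=2$ and $0\le c_i<d_1$ for $i\ge2$. As $s\le R$, we have $|c_i|\le2R^2$ for all $i$. Define the \emph{reference path} by taking the longer path in exactly $3R|c_i|$ segments with difference $d_i$, for each $i$, and the shorter path in all other segments. If $|j|\le3R$, then $0\le3R|c_i|+jc_i\le12R^3$. Using these numbers of longer paths instead changes the length by $2j$.

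\medskip\noindent\emph{Completing the chain.} The reference path has length at most $12R^5<\ell$. Add further segments, with $q=3$ say, and extend the reference path through them until its length is first at least $\ell$. At most $\ell$ segments are used in total, and the length is now at most $\ell+R$.

Define $J_1$, $P$ and $w$ once more as above. The graph $J_1$ contains some $v_2\in A_2$. Finish with $P$ followed by a shortest $w,v_2$-path in $J_1$. This adds at most $m^3+4m^2\le R$ edges, and we take $\ell'$ to be the final length of the reference path.
\end{proof}

\subsection{Closing the cycle}

To control parity we use three chains between two trees, as in~\cite{Ma}.

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
By Lemmas~\ref{lem:expander} and~\ref{lem:trees}, the latter with $m^{123}$ in place of $D$, the graph $H$ contains disjoint trees $T_1,T_2$ of diameter at most $m^3$ and an induced $(8/m)$-expander $J$ disjoint from both. Here $|J|\ge n-m^{128}$, and the set $A_i$ of neighbours of $T_i$ in $J$ has at least $D$ vertices.

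Apply Lemma~\ref{lem:chain} three times, each time letting $U$ consist of the vertices of the earlier chains. This gives three disjoint chains. Join the first end of each to $T_1$, and the second end to $T_2$, by an edge. Any two of the three reference paths, with these edges and with paths in $T_1$ and $T_2$, form a cycle. Every edge lies in either none or two of these three cycles, so one of them has even length $\ell^*$. Moreover,
\[
2\ell\le\ell^*\le2(\ell+2R)+4+2m^3\le2\ell+6R.
\]
By Lemma~\ref{lem:chain}, we can shorten one of the two reference paths on this cycle by $\ell^*-2\ell$ within its chain. The result is a cycle of length $2\ell$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
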